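\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Fan}{Fan}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\ck}{^{\vee}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tc}{{\tilde c}}
\newcommand{\integers}{\mathbb{Z}}

\title[Rotation and restriction]{The affine almost positive roots model\\ by rotation and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine almost positive roots model of Reading and Stella describes the $\g$-vectors and denominator vectors of an acyclic cluster algebra of affine type by means of a compatibility relation on roots.
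We give a short proof of this description, and of the fact that the compatible sets span a complete simplicial fan.
The proof is an induction on rank that covers finite type at the same time.
It needs no Cambrian fans, no quiver representations, and no type-by-type checks.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
In a cluster algebra of finite type, denominator vectors ($\dd$-vectors) identify the cluster variables with almost positive roots, and a compatibility relation on these roots says which variables lie in a common cluster.
This picture is due to Fomin and Zelevinsky \cite{FZ2,FZY}, and Marsh, Reineke, and Zelevinsky \cite{MRZ} adapted the compatibility relation to an arbitrary orientation of the Dynkin diagram.

Reading and Stella \cite{RS} carried the picture over to affine type.
From an affine root system $\Phi$ and a Coxeter element $c$ they build a set of roots $\Phi_c$, containing a single imaginary root $\delta$, and a compatibility relation on it.
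The cones spanned by compatible sets form a collection $\Fan_c(\Phi)$, and those spanned by compatible sets of real roots form a subcollection $\Fan^\re_c(\Phi)$.
An acyclic exchange matrix $B$ determines $\Phi$, $c$, a piecewise linear map $\nu_c$, and a cluster algebra $\A_\bullet(B)$ with principal coefficients.
(All definitions are recalled below.)
Our purpose is to give a short proof of their main theorem \cite[Theorem~1.1]{RS}.

\begin{theorem}\label{g thm}
Let $B$ be an acyclic exchange matrix with Cartan matrix of affine type, root system $\Phi$, and Coxeter element $c$.
\begin{enumerate}[\rm(1)]
\item The map $\nu_c$ carries $\Fan_c^\re(\Phi)$ isomorphically onto the $\g$-vector fan of $\A_\bullet(B)$.
\item The simplicial complex of compatible subsets of $\Phi_c\setminus\{\delta\}$ is isomorphic to the cluster complex of $\A_\bullet(B)$.
\end{enumerate}
\end{theorem}

The same argument proves the two companion results, \cite[Theorem~1.2]{RS} and \cite[Theorems~6.2 and~6.4]{RS}.

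\begin{theorem}\label{d thm}
Let $B$ be as in Theorem~\ref{g thm}, and choose arbitrary coefficients.
Taking $\dd$-vectors is a bijection from the cluster variables to $\Phi_c\setminus\{\delta\}$, and the $\dd$-vectors of the clusters span exactly the maximal cones of $\Fan^\re_c(\Phi)$.
\end{theorem}

\begin{theorem}\label{fan thm}
Let $\Phi$ be of affine type and let $c$ be a Coxeter element.
Each vector has exactly one expression as a positive combination of pairwise compatible roots of $\Phi_c$.
Consequently $\Fan_c(\Phi)$ is a complete simplicial fan.
\end{theorem}

The original proofs draw on the finite-type model, on a lemma that is verified separately in each affine type \cite[Lemma~5.8]{RS}, and on the theory of sortable elements, through Reading and Speyer's identification of the $\g$-vector fan with the doubled Cambrian fan and their description of its complement \cite{framework,afframe}.
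Theorem~\ref{d thm} also draws on categorification \cite{RupSte}.
None of these is used here.

We work with two operations.
\emph{Rotation} permutes the letters of $c$ cyclically and acts on vectors by a piecewise linear map.
\emph{Restriction} deletes an index.
If some rotation of a vector has a nonpositive coordinate, then we restrict and apply induction.
Two observations make this simple scheme sufficient.

The first deals with a vector all of whose rotations are strictly positive.
Such a vector has only finitely many rotations, so we can subtract a multiple of $\delta$ until some coordinate of some rotation reaches zero, and then the induction applies.
This replaces the type-by-type lemma.

The second deals with the cluster algebra.
If $s_i$ is the first letter of $c$, then the $i$th entries of the $\dd$-vector and the $\g$-vector of a cluster variable are negatives of each other.
Any letter can be rotated to the front without changing the corresponding entry of the $\dd$-vector.
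This gives the formula $\g=\nu_c(\dd)$ for every acyclic $B$, and shows that $\dd$-vectors rotate in the same way as roots.
The roots can then be compared with the cluster algebra directly, with no Cambrian fan in between.

\begin{remark}[What is quoted]
Apart from basic material on root systems and from \cite{FZ4}, we quote two theorems.
Theorem~\ref{orbits} describes the finite $c$-orbits of roots, and is needed in order to define the model.
Theorem~\ref{general} lists standard properties of $\g$-vectors that hold for every exchange matrix and say nothing about root systems.
It rests on the work of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}.
In this respect we assume more than \cite{RS}, whose proof of Theorem~\ref{g thm} obtains what it needs about $\g$-vectors from Cambrian combinatorics.
Our proof of Theorem~\ref{fan thm} does not use Theorem~\ref{general}.
No result of \cite{RS} is assumed.
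We do not treat the results of \cite{RS} on exchangeability.
\end{remark}

\begin{remark}[Earlier work on cluster expansions]
The induction by rotation and restriction comes from \cite[Theorem~3.11]{FZY} and \cite[Proposition~3.6]{MRZ}, and it is also used in \cite[Section~6]{RS}.
Our Section~\ref{compat sec} reproves the few elementary properties of compatibility from \cite{RS} that we need, and the removal of maximal arcs in Lemma~\ref{tube unique} follows an argument given there.
For quivers, cluster expansions correspond to canonical decompositions, whose affine geometry is described in \cite{IPT}.
\end{remark}

\begin{remark}[Earlier work on $\g$-vectors and $\dd$-vectors]
The formula $\g=\nu_c(\dd)$ was conjectured in \cite[Conjecture~3.21]{framework}.
Rupel and Stella \cite{RupSte} proved it, together with the behavior of $\dd$-vectors under source-sink mutations, using representations of valued quivers.
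Thus only the proof of Proposition~\ref{g d} is new.
Lemma~\ref{d stable} is a known observation (see \cite{RSinit}), and in affine type the relationship between $\nu_c$ and mutation maps is studied in \cite{RSscat}.
\end{remark}

\section{Background}\label{background}

\subsection{Root systems and Coxeter groups}
Let $A=[a_{ij}]$ be a symmetrizable $n\times n$ Cartan matrix with root system $\Phi$ and positive roots $\Phi^+$.
The simple roots $\Pi=\{\alpha_1,\ldots,\alpha_n\}$ are a basis of a real vector space $V$, and $v_i$ denotes the $\alpha_i$-coordinate of $v\in V$.
We call $v$ \newword{nonnegative} or \newword{strictly positive} if all its coordinates are.
We write $[t]_+=\max(t,0)$.

The invariant symmetric form $K$ on $V$ satisfies $K(\alpha_i\ck,\alpha_j)=a_{ij}$, where $\beta\ck=2\beta/K(\beta,\beta)$ for a real root $\beta$.
The simple reflection $s_i(v)=v-K(\alpha_i\ck,v)\alpha_i$ changes only the $i$th coordinate and permutes $\Phi^+\setminus\{\alpha_i\}$.

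Except in Section~\ref{g d sub}, $\Phi$ is of affine type or of (possibly reducible) finite type.
In affine type the imaginary roots are the nonzero integer multiples of a strictly positive vector $\delta$ that spans the kernel of $K$, and $\delta\ck$ is a positive multiple of $\delta$.
In both cases, deleting an index from $A$ leaves a Cartan matrix of finite type.

A Coxeter element $c$ will always come with a chosen word, and we number the indices so that $c=s_1\cdots s_n$.
Throughout, $\tc$ stands for $s_2\cdots s_ns_1$.
The \newword{Euler form} is the bilinear form given by
\[E_c(\alpha_i\ck,v)=v_i+\sum_{j<i}a_{ij}v_j .\]
For $E_\tc$, the condition $j<i$ is read in the order $2,\ldots,n,1$.
We have $K(u,v)=E_c(u,v)+E_c(v,u)$.
In particular, since $s_1$ is first in $c$ and last in $\tc$,
\begin{equation}\label{first}
E_c(\alpha_1\ck,v)=E_\tc(v,\alpha_1\ck)=v_1,\qquad
E_c(v,\alpha_1\ck)=E_\tc(\alpha_1\ck,v)=-(s_1v)_1 .
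\end{equation}
The next identities are standard; see \cite[Lemma~3.3]{typefree} and \cite[Theorem~2.1]{Howlett}.

\begin{lemma}\label{Euler}
For all $u,v\in V$,
\begin{enumerate}[\rm(1)]
\item $E_\tc(s_1u,s_1v)=E_c(u,v)$, and
\item $K(u,v)=E_c(u,v-c^{-1}v)=E_c(u-cu,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a bar denote setting the first coordinate to zero, and let $e=K(\alpha_1,\alpha_1)/2$.
By \eqref{first},
\[E_c(u,v)=E_c(\bar u,\bar v)-e\,(s_1u)_1v_1,\qquad E_\tc(u,v)=E_c(\bar u,\bar v)-e\,u_1(s_1v)_1,\]
and (1) follows.
The vector $z=c^{-1}v=s_n\cdots s_1v$ satisfies
\[z_i+\sum_{j<i}a_{ij}z_j=-v_i-\sum_{j>i}a_{ij}v_j,\]
which says that $E_c(\alpha_i\ck,c^{-1}v)=-E_c(v,\alpha_i\ck)$.
Thus $E_c(v,u)=-E_c(u,c^{-1}v)$ for all $u$ and $v$.
Equivalently $E_c(v,u)=-E_c(cu,v)$ for all $u$ and $v$.
Adding $E_c(u,v)$ to these equations gives (2).
\end{proof}

\subsection{Coxeter elements in affine type}
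The following description goes back to Dlab and Ringel \cite{DR}.
In this form it is contained in \cite[Theorem~1.2 and Propositions~3.1, 4.4, and~4.6]{RSorb}.

\begin{theorem}\label{orbits}
Let $\Phi$ be of affine type.
\begin{enumerate}[\rm(1)]
\item There is a vector $\zeta\in V$ with $c\zeta=\zeta+\delta$.
The set $U^c=\{v:K(\zeta,v)=0\}$ is a $c$-invariant hyperplane on which $c$ has finite order.
\item The real roots in $U^c$ form a root subsystem whose components are of affine type $A$, and $c$ rotates the diagram of each component by one step.
\end{enumerate}
\end{theorem}

We spell out what (2) means.
Let $\Xi^c\subseteq\Phi^+$ be the simple system of the subsystem.
(It is empty when $n=2$.)
It is a finite union of $c$-orbits, each of size at least $2$, which we call \newword{cycles}.
For $\xi,\eta\in\Xi^c$, with brackets equal to $1$ or $0$ according as the enclosed statement is true or false,
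\begin{equation}\label{K cycle}
K(\xi\ck,\eta)=2[\eta=\xi]-[\eta=c\xi]-[\eta=c^{-1}\xi].
\end{equation}
The sum of each cycle is a positive multiple of $\delta$.
An \newword{arc} is a nonempty set of consecutive elements of a cycle, other than the whole cycle.
The sum of an arc is a root, which we identify with the arc.
Every positive real root in $U^c$ is an arc plus a nonnegative multiple of $\delta$.
A \newword{neighbor} of an arc is an element of its cycle that is adjacent to the arc but not in it.

Lemma~\ref{Euler}(2) gives $K(\zeta,v)=-E_c(\delta,v)=E_c(v,\delta)$.
Therefore
\begin{equation}\label{U eq}
v\in U^c\iff E_c(\delta,v)=0\iff E_c(v,\delta)=0.
\end{equation}

\begin{lemma}\label{E cycle}
Let $v=m\delta+\sum_{\eta\in\Xi^c}f(\eta)\eta$ and let $\xi\in\Xi^c$.
Then
\[E_c(\xi\ck,v)=f(\xi)-f(c^{-1}\xi)\qquad\text{and}\qquad E_c(v,\xi\ck)=f(\xi)-f(c\xi).\]
\end{lemma}
\begin{proof}
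By \eqref{U eq}, the term $m\delta$ contributes nothing, and the function $h(\eta)=E_c(\xi\ck,\eta)$ sums to zero over each cycle.
By Lemma~\ref{Euler}(2), $h(\eta)-h(c^{-1}\eta)=K(\xi\ck,\eta)$.
These conditions determine $h$, and by \eqref{K cycle} they are satisfied by $[\eta=\xi]-[\eta=c^{-1}\xi]$.
This proves the first formula.
Subtracting it from $K(\xi\ck,v)$ gives the second.
\end{proof}

\section{The roots \texorpdfstring{$\Phi_c$}{Phi c} and compatibility}\label{compat sec}

\begin{definition}
In affine type, let $\Lambda_c$ consist of $\delta$ and the arcs.
In finite type, put $U^c=\{0\}$ and $\Lambda_c=\emptyset$.
Define
\[\Phi_c=-\Pi\,\cup\,(\Phi^+\setminus U^c)\,\cup\,\Lambda_c ,\]
and write $\Phi_c^\re$ for the set of real roots in $\Phi_c$.
\end{definition}

This agrees with \cite[Definition~3.1]{RS}.
There the arcs appear as the $c$-orbits of a list of roots, whose members in a cycle $\xi_1,\ldots,\xi_r$ are $\xi_1+\cdots+\xi_j$ for $1\le j<r$.

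\begin{definition}[{\cite[Definitions~4.3 and~5.1]{RS}}]
Let $\beta,\gamma\in\Phi_c$ and write $\beta\ck=\sum_ip_i\alpha_i\ck$.
If $\beta$ and $\gamma$ are arcs whose union is a cycle, then their \newword{compatibility degree} is the number of neighbors of $\beta$ that lie in $\gamma$.
Otherwise it is
\[-\sum_ip_i\gamma_i+\max\Bigl(-\sum_{j<i}a_{ij}[p_i]_+[\gamma_j]_+,\ -\sum_{j>i}a_{ij}[p_i]_+[\gamma_j]_+\Bigr),\]
where the last two sums run over pairs $(i,j)$.
Distinct roots are \newword{$c$-compatible} when their compatibility degree is zero.
A subset of $\Phi_c$ is \newword{compatible} if its elements are pairwise $c$-compatible.
\end{definition}

In the first case the degree is $1$ or $2$.
In the second case it equals $\gamma_i$ if $\beta=-\alpha_i$, equals $p_i$ if $\gamma=-\alpha_i$, and equals $-\min(E_c(\beta\ck,\gamma),E_c(\gamma,\beta\ck))$ if both roots are positive.
So compatibility is the symmetric relation described by two rules.
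\begin{enumerate}[\quad(C1)]
\item $-\alpha_i$ and $\beta$ are compatible if and only if $\beta_i=0$.
\item Distinct positive roots $\beta$ and $\gamma$ are compatible if and only if
\[\min\bigl(E_c(\beta,\gamma),E_c(\gamma,\beta)\bigr)=0\]
and they are not two arcs whose union is a cycle.
\end{enumerate}
By (C1), every compatible set lies in a closed orthant of $V$.
By (C2) and \eqref{U eq}, $\delta$ is compatible with every arc.

We first consider restriction.

\begin{proposition}\label{restrict}
Let $\Phi'$ and $c'$ be obtained from $\Phi$ and $c$ by deleting the index~$i$.
Then $\{\beta\in\Phi_c:\beta_i=0\}=\Phi'_{c'}$, and on this set $c$-compatibility coincides with $c'$-compatibility.
\end{proposition}
\begin{proof}
Since $\delta$ is strictly positive, a positive root in $U^c$ with a zero coordinate must be an arc.
So all positive roots of $\Phi'$ belong to $\Phi_c$, and the first assertion follows.
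If the union of two arcs is a cycle, then their sum is strictly positive, so they are not both in $\Phi'$.
As $E_{c'}$ is the restriction of $E_c$, the rules (C1) and (C2) for $c$ and for $c'$ agree.
\end{proof}

We next consider rotation.
Following \cite{FZY}, let $\sigma_i:V\to V$ be the map that changes only the $i$th coordinate, by
\[(\sigma_iv)_i=-v_i-\sum_{j\ne i}a_{ij}[v_j]_+ .\]
It is an involution, it is linear on each closed orthant, and it agrees with $s_i$ on nonnegative vectors.
It exchanges $\alpha_i$ and $-\alpha_i$ and fixes $-\alpha_j$ for $j\ne i$.

\begin{proposition}\label{rotate}
The map $\sigma_1$ restricts to a bijection $\Phi_c\to\Phi_\tc$ that takes real roots to real roots.
Two roots are $c$-compatible if and only if their images are $\tc$-compatible.
\end{proposition}
\begin{proof}
In affine type, \eqref{U eq} and Lemma~\ref{Euler}(1) show that $s_1U^c=U^\tc$.
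Also $\alpha_1\notin U^c$, because $E_c(\alpha_1\ck,\delta)=\delta_1>0$, and hence $\alpha_1\notin U^\tc$.
So $s_1$ maps the positive roots in $U^c$ onto those in $U^\tc$, and it therefore maps $\Xi^c$ onto $\Xi^\tc$.
Since $s_1c=\tc s_1$, it takes cycles to cycles and arcs to arcs.
This proves the first assertion, which is clear in finite type.

We check the second assertion for each kind of pair.
For a pair containing $-\alpha_j$ with $j\neq1$, use (C1) and the fact that $\sigma_1$ preserves $j$th coordinates.
For two positive roots other than $\alpha_1$, use (C2) and Lemma~\ref{Euler}(1).
The pair $\{\alpha_1,-\alpha_1\}$ is mapped to itself and is never compatible.
It remains to pair $\pm\alpha_1$ with a positive root $\beta\ne\alpha_1$.
By \eqref{first}, for either of $c$ and $\tc$, the two values of the Euler form on $\alpha_1\ck$ and $\beta$ are $\beta_1\ge0$ and $-(s_1\beta)_1\le0$.
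So for either Coxeter element, $\alpha_1$ is compatible with $\beta$ exactly when $(s_1\beta)_1=0$, that is, exactly when $-\alpha_1$ is compatible with $\sigma_1\beta$.
\end{proof}

The last fact we need concerns arcs.

\begin{lemma}\label{arcs}
Let $C$ be a compatible set of arcs.
Then the union of $C$ contains no cycle, and its connected components are the maximal elements of $C$ under inclusion.
\end{lemma}
\begin{proof}
It suffices to show that no $\gamma\in C$ contains a neighbor of a maximal element $\beta$ of $C$.
Write $\beta=\xi_a+\cdots+\xi_b$, where $\xi_{j+1}=c\xi_j$ and subscripts are cyclic.
Let $f$ be the indicator function of an arc $\gamma\in C\setminus\{\beta\}$.
The $\xi_j$ all have the same length, so by Lemma~\ref{E cycle}, $E_c(\beta,\gamma)$ and $E_c(\gamma,\beta)$ are positive multiples of
\[f(\xi_b)-f(\xi_{a-1})\qquad\text{and}\qquad f(\xi_a)-f(\xi_{b+1}).\]
Both are nonnegative by (C2).
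So if $\gamma$ contains $\xi_{b+1}$, then it contains $\xi_a$, and hence it contains one of the two paths that join these elements in the cycle.
For one path, $\gamma$ properly contains $\beta$, contrary to maximality.
For the other, $\beta\cup\gamma$ is the whole cycle, contrary to (C2).
The neighbor $\xi_{a-1}$ is treated symmetrically.
\end{proof}

\section{Cluster expansions and the cluster fan}\label{fan sec}

\begin{definition}
A \newword{$c$-cluster expansion} of $v\in V$, or simply an \newword{expansion}, is an expression $v=\sum_{\beta\in C}m_\beta\beta$ in which $C\subseteq\Phi_c$ is a finite compatible set and every $m_\beta$ is positive.
The set $C$ is its \newword{support}.
The collection $\Fan_c(\Phi)$ consists of the nonnegative spans of the compatible subsets of $\Phi_c$, and $\Fan^\re_c(\Phi)$ consists of those of the compatible subsets of $\Phi_c^\re$.
\end{definition}

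Rule (C1) has the following consequence for an expansion of $v$ with support $C$.
\begin{equation}\label{read}
\parbox{0.85\textwidth}{The root $-\alpha_i$ is in $C$ if and only if $v_i<0$, and its coefficient is then $-v_i$.
If $v_i\le0$, then all other roots in $C$ have $i$th coordinate zero.}
\end{equation}

Let $n\geq 1$ and read subscripts modulo $n$.
For $k\in\integers$, put $c^{(k)}=s_{k+1}\cdots s_{k+n}$, and define $\sigma^{(k)}$ and $w^{(k)}$ by
\[\sigma^{(0)}=w^{(0)}=\mathrm{id},\qquad \sigma^{(k)}=\sigma_k\sigma^{(k-1)},\qquad w^{(k)}=s_kw^{(k-1)}.\]
Then $w^{(k+\ell n)}=w^{(k)}c^{-\ell}$ for all $\ell\in\integers$.
The vectors $\sigma^{(k)}v$ are the \newword{rotations} of~$v$.
Because $\sigma_i$ and $s_i$ agree on nonnegative vectors, induction on $|k|$ shows:
\begin{equation}\label{linear}
\parbox{0.85\textwidth}{If all $\sigma^{(k)}v$ are nonnegative, or if all $w^{(k)}v$ are nonnegative, then $\sigma^{(k)}v=w^{(k)}v$ for all $k$.}
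\end{equation}
Proposition~\ref{rotate} applies to each pair $c^{(k-1)},c^{(k)}$, and each $\sigma_i$ is linear on the cone spanned by a compatible set.
Therefore $\sigma^{(k)}$, applied term by term, is a bijection from the $c$-cluster expansions of $v$ to the $c^{(k)}$-cluster expansions of $\sigma^{(k)}v$.

\begin{lemma}\label{nonneg}
Suppose that all rotations of $v$ are nonnegative.
Then $v\in U^c$, and every expansion of $v$ has support in $\Lambda_c$.
\end{lemma}
\begin{proof}
By \eqref{linear}, $c^\ell v$ is nonnegative for all $\ell\in\integers$.
In finite type, the sum of the finite $c$-orbit of $v$ is fixed by $c$.
By Lemma~\ref{Euler}(2) it lies in the kernel of $K$, so it is zero, and hence $v=0$.
In affine type, let $h$ be the order of $c$ on $U^c$.
Since $c^h\zeta\ne\zeta$, we can write $v=t\zeta+u$ with $u\in U^c$.
Then $c^{\ell h}v=v+\ell ht\delta$ is nonnegative for all $\ell\in\integers$, so $t=0$.

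A root $\beta\in\Phi_c\setminus\Lambda_c$ is negative or lies outside $U^c$.
By what we just proved, some $\sigma^{(k)}\beta$ has a negative coordinate.
Being in $\Phi_{c^{(k)}}$, it is a negative simple root.
If $\beta$ occurred in an expansion of $v$, then $\sigma^{(k)}v$ would have a negative coordinate by \eqref{read}.
\end{proof}

\begin{definition}
A vector is \newword{trapped} if all of its rotations are strictly positive.
\end{definition}

By Lemma~\ref{nonneg}, trapped vectors lie in $U^c$.
In particular, there are none in finite type.

\begin{proposition}\label{free}
A vector that is not trapped has exactly one expansion, and $\delta$ does not occur in it.
\end{proposition}
\begin{proof}
We use induction on $n$, noting that in rank $0$ the only vector has only the empty expansion.
After a rotation, we may assume that $v_i\le0$ for some $i$.
By \eqref{read}, (C1), and Proposition~\ref{restrict}, the expansions of $v$ are obtained precisely by adding the term $(-v_i)(-\alpha_i)$, if it is nonzero, to the $c'$-cluster expansions of $v-v_i\alpha_i$ in~$\Phi'$.
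Since $\Phi'$ is of finite type and smaller rank, there is exactly one of these.
\end{proof}

\begin{lemma}\label{tube unique}
In affine type, a vector has at most one expansion with support in $\Lambda_c$.
\end{lemma}
\begin{proof}
Suppose $v=m\delta+\sum_{\beta\in C}m_\beta\beta$, where $C$ is a compatible set of arcs, $m\ge0$, and each $m_\beta>0$.
For $\xi\in\Xi^c$, let $f(\xi)$ be the sum of the $m_\beta$ over the arcs $\beta\in C$ that contain $\xi$.
By Lemma~\ref{E cycle}, $v$ determines $f$ up to an additive constant on each cycle.
By Lemma~\ref{arcs}, the minimum of $f$ on each cycle is $0$.
So $v$ determines $f$, and therefore also $m$.

By Lemma~\ref{arcs}, the maximal elements of $C$ are the components of $\{\xi:f(\xi)>0\}$.
Let $\beta$ be one of them.
The other arcs of $C$ that meet $\beta$ are properly contained in it.
They do not cover $\beta$, since otherwise Lemma~\ref{arcs}, applied to these arcs, would make $\beta$ one of them.
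Hence $m_\beta$ is the minimum of $f$ on $\beta$.
Subtracting $m_\beta\beta$ and repeating, we recover the whole expansion.
\end{proof}

\begin{proposition}\label{trapped}
A trapped vector has exactly one expansion, and $\delta$ occurs in it.
\end{proposition}
\begin{proof}
Let $v$ be trapped.
Then $v\in U^c$, and its rotations are the vectors $w^{(k)}v$.
There are finitely many of these, because $c$ has finite order on $U^c$.
So
\[m=\min_{k,i}\ \frac{(w^{(k)}v)_i}{\delta_i}\]
exists and is positive.
The vectors $w^{(k)}(v-m\delta)=w^{(k)}v-m\delta$ are all nonnegative, so by \eqref{linear} they are the rotations of $v-m\delta$.
One of them has a zero coordinate.
By Proposition~\ref{free} and Lemma~\ref{nonneg}, $v-m\delta$ has an expansion whose support consists of arcs.
Adding $m\delta$ gives an expansion of $v$.
It is the only one, by Lemmas~\ref{nonneg} and~\ref{tube unique}.
\end{proof}

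\begin{example}
In type $A_2^{(1)}$ we have $\delta=(1,1,1)$.
The rotations of $v=(2,3,2)$ run periodically through
\[(2,3,2),\ (3,3,2),\ (3,2,2),\ (3,2,3),\ (2,2,3),\ (2,3,3).\]
Thus $v$ is trapped, $m=2$, and the expansion is $v=2\delta+\alpha_2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{fan thm}]
Propositions~\ref{free} and~\ref{trapped} give the first assertion, so the cones cover $V$.
A linear dependence in a compatible set would give two expansions of one vector, after moving the negative terms to the other side.
So compatible sets are linearly independent.
A vector in the cones spanned by compatible sets $C$ and $C'$ has its unique expansion supported in $C\cap C'$, so these cones meet in a common face.
\end{proof}

The same proof applies in finite type.
In either type, the propositions also show that \emph{the sum of a compatible set of real roots is never trapped}.
For sets of arcs, this is the statement that takes the place of the type-by-type analysis in \cite{RS}.

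\section{Connections with cluster algebras: \texorpdfstring{$\g$-vectors and $\dd$-vectors}{g-vectors and d-vectors}}\label{g d sec}

\subsection{Cluster algebras notation and conventions}
We use the definitions of \cite{FZ4}.
Let $B=[b_{ij}]$ be a skew-symmetrizable exchange matrix and let $x_1,\ldots,x_n$ be the initial cluster.
We regard $\dd$-vectors as elements $\sum_id_i\alpha_i$ of $V$, and $\g$-vectors as elements $\sum_ig_i\rho_i$ of $V^*$, where the $\rho_i$ are dual to the $\alpha_i\ck$.
For a cluster $X$, we write $\dd(X)$ for the set of its $\dd$-vectors.

A cluster variable is specified by an index and a vertex of the $n$-regular tree that labels the seeds.
When we mutate the initial seed, we keep this specification and move the initial vertex, and the new $\g$-vector is computed with principal coefficients at the new initial vertex.

By \cite[Corollary~6.3]{FZ4}, a cluster variable of $\A_\bullet(B)$ with $\g$-vector $\g$ and $F$-polynomial $F$ equals
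\begin{equation}\label{separation}
x_1^{g_1}\cdots x_n^{g_n}\,F(\hat y_1,\ldots,\hat y_n),\qquad\text{where }\ \hat y_j=y_j\prod_ix_i^{b_{ij}}.
\end{equation}
The $\dd$-vectors do not depend on the coefficients.
By \cite[(7.6)--(7.7)]{FZ4}, they are determined by $\dd(x_i)=-\alpha_i$ and by the rule
\begin{equation}\label{d rec}
\dd(z_k')=-\dd(z_k)+\max\Bigl(\sum_j[b^*_{jk}]_+\dd(z_j),\ \sum_j[-b^*_{jk}]_+\dd(z_j)\Bigr)
\end{equation}
for the mutation at $k$ of a seed with cluster $z_1,\ldots,z_n$ and exchange matrix $[b^*_{ij}]$.
The maximum is taken in each coordinate.

\begin{theorem}\label{general}
The following hold for every exchange matrix $B$.
\begin{enumerate}[\rm(1)]
\item Every $F$-polynomial has constant term $1$.
\item Mutating the initial seed at $k$ changes the $\g$-vector of each cluster variable by
\[g_k'=-g_k,\qquad g_j'=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad\text{for }j\ne k.\]
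\item The $\g$-vectors of each cluster form a basis of $V^*$, and the cones they span are the maximal cones of a simplicial fan, the $\g$-vector fan.
Sending each cluster variable to the ray of its $\g$-vector is an isomorphism from the cluster complex of $\A_\bullet(B)$ to the simplicial complex of this fan.
\end{enumerate}
\end{theorem}

Part (1) is equivalent to sign-coherence \cite[Proposition~5.6]{FZ4}, which is proved in \cite[Corollary~5.5]{GHKK}.
Part (2) is \cite[Conjecture~7.12]{FZ4}, and it follows from sign-coherence by \cite[Proposition~4.2]{NZ}.
For (3), see \cite[Theorems~0.8 and~4.9]{GHKK}.

\begin{lemma}\label{d stable}
Mutating the initial seed at $k$ does not change $d_i$ for $i\ne k$.
\end{lemma}
\begin{proof}
Take trivial coefficients.
The exchange relation is $x_kx_k'=P$, where $P$ is a sum of two coprime monomials in the $x_j$ with $j\ne k$.
So $P_0=P|_{x_i=0}$ is nonzero.
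A cluster variable has the form $x_i^{-d_i}L$, where $L$ is a Laurent polynomial with no negative powers of $x_i$ and $L_0=L|_{x_i=0}$ is nonzero.
After the substitution $x_k=P/x_k'$, the function $L$ is still regular along $x_i=0$.
Its restriction there is obtained from $L_0$ by the invertible substitution $x_k=P_0/x'_k$, so it is nonzero.
Hence the order of the cluster variable along $x_i=0$ is still $-d_i$.
\end{proof}

\subsection{From $\dd$-vectors to $\g$-vectors}\label{g d sub}
Let $B$ be acyclic, indexed so that $b_{ij}\ge0$ for $i<j$.
Its Cartan matrix has off-diagonal entries $a_{ij}=-|b_{ij}|$, and its Coxeter element is $c=s_1\cdots s_n$.
In this subsection the Cartan matrix may be of any type.
Mutation at $1$ only negates the first row and column of $B$, so it preserves the Cartan matrix and replaces $c$ by $\tc$.
Define $\nu_c:V\to V^*$ by
\begin{equation}\label{nu}
\nu_c(v)=-\sum_i\Bigl(v_i+\sum_{j<i}a_{ij}[v_j]_+\Bigr)\rho_i .
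\end{equation}
This map is linear on each closed orthant.
It is a homeomorphism, because one can solve for $v_1,v_2,\ldots$ in turn.

\begin{remark}
We have $\nu_c(-\alpha_i)=\rho_i$ and $\nu_c(v)=-\sum_iE_c(\alpha_i\ck,v)\rho_i$ for nonnegative $v$, exactly as in \cite{RS}.
These values determine a map that is linear on each orthant, and that map is \eqref{nu}.
The formula displayed in \cite[Section~9]{RS} omits the inner sum when $v_i<0$.
This makes no difference on $\Phi_c$, but the sum is needed for $\nu_c$ to be continuous and linear on each cone, as is intended there.
\end{remark}

\begin{proposition}\label{g d}
If $B$ is acyclic, then $\g(x)=\nu_c(\dd(x))$ for every cluster variable $x$.
Mutating the initial seed at $1$ replaces $\dd(x)$ by $\sigma_1\dd(x)$.
\end{proposition}
\begin{proof}
Let $v=\nu_c^{-1}(\g(x))$, so that $g_1=-v_1$.
We claim that mutating the initial seed at $1$ replaces $v$ by $\sigma_1v$.
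The index $1$ comes last in $\tc$, so the $\rho_1$-coordinate of $\nu_\tc(\sigma_1v)$ is
\[-(\sigma_1v)_1-\sum_{j\ne1}a_{1j}[v_j]_+=v_1=-g_1 .\]
For $j\ne1$ we have $a_{j1}=b_{j1}\le0$, and the $\rho_j$-coordinate is
\[g_j+a_{j1}[v_1]_+=g_j-b_{j1}\min(g_1,0).\]
By Theorem~\ref{general}(2), $\nu_\tc(\sigma_1v)$ is the new $\g$-vector, as claimed.

It remains to show that $\dd(x)=v$.
The first row of $B$ is nonnegative, so no $\hat y_j$ contains a negative power of $x_1$.
Since $F$ has constant term $1$, the lowest power of $x_1$ in \eqref{separation} is $x_1^{g_1}$.
Thus $d_1=-g_1=v_1$.
For a general index $i$, mutate the initial seed at $1,\ldots,i-1$ in turn.
This changes neither $d_i$, by Lemma~\ref{d stable}, nor $v_i$, by the claim.
It makes $i$ the first index, so $d_i=v_i$.
\end{proof}

\subsection{Proofs of Theorems~\ref{g thm} and~\ref{d thm}}

\begin{proposition}\label{realize}
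Let $B$ be acyclic with Cartan matrix of finite or affine type.
Every compatible set $C\subseteq\Phi_c^\re$ is contained in $\dd(X)$ for some cluster $X$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
The vector $v=\sum_{\beta\in C}\beta$ has an expansion without $\delta$, so by Proposition~\ref{trapped} it is not trapped.
By Propositions~\ref{rotate} and~\ref{g d}, passing from $c$ to $c^{(k)}$ transforms both the compatible sets and the sets $\dd(X)$ by $\sigma^{(k)}$.
So we may assume that $v_i\le0$ for some $i$.
By \eqref{read} and Proposition~\ref{restrict}, $C\setminus\{-\alpha_i\}$ is a compatible subset of $\Phi'_{c'}$.
Let $B'$ be $B$ with row and column $i$ deleted.
By induction, $C\setminus\{-\alpha_i\}\subseteq\dd(X')$ for a cluster $X'$ obtained from the initial seed for $B'$ by some sequence of mutations.

Apply the same sequence to the initial seed for $B$, and call the resulting cluster~$X$.
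It contains $x_i$.
In the coordinates other than $i$, the variable $x_i$ contributes nothing to \eqref{d rec}, and the recursion is the one for $B'$.
In coordinate $i$, every variable other than $x_i$ has entry $0$.
Indeed, if this holds before a mutation at $k\neq i$, then the new entry is $\max(-[b^*_{ik}]_+,-[-b^*_{ik}]_+)=0$.
Therefore $\dd(X)=\dd(X')\cup\{-\alpha_i\}\supseteq C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{g thm} and~\ref{d thm}]
Let $X$ be a cluster of $\A_\bullet(B)$.
We show that $\dd(X)$ is a compatible subset of $\Phi_c^\re$.
Since $\nu_c$ is a homeomorphism and $U^c$ is a hyperplane, there is a vector $v\notin U^c$ such that $\nu_c(v)$ is interior to the $\g$-vector cone of $X$.
This $v$ is not trapped, so it has an expansion with support $C\subseteq\Phi_c^\re$.
By Proposition~\ref{realize}, $C=\dd(Y)$ for a subset $Y$ of some cluster.
The map $\nu_c$ is linear on the cone spanned by $C$, so by Proposition~\ref{g d}, $\nu_c(v)$ is a positive combination of the $\g$-vectors of $Y$.
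A point of a fan lies in the relative interior of only one cone, so $Y=X$ by Theorem~\ref{general}(3).
Thus $\dd(X)=C$.

The map $x\mapsto\dd(x)=\nu_c^{-1}(\g(x))$ is injective, by Theorem~\ref{general}(3).
We have just seen that it takes clusters to compatible subsets of $\Phi_c^\re$.
By Proposition~\ref{realize}, every compatible subset of $\Phi_c^\re$, and in particular every singleton, is the image of a subset of a cluster.
So the map is an isomorphism from the cluster complex to the complex of compatible subsets of $\Phi_c^\re$.
This is Theorem~\ref{g thm}(2).
The homeomorphism $\nu_c$ is linear on each cone of $\Fan_c^\re(\Phi)$ and sends $\dd(x)$ to $\g(x)$, which gives Theorem~\ref{g thm}(1).

We have also proved Theorem~\ref{d thm} for principal coefficients.
Changing the coefficients does not change the $\dd$-vectors, so only injectivity remains to be checked.
If two cluster variables have the same $\dd$-vector, then the corresponding variables with principal coefficients are equal.
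The separation formula \cite[Theorem~3.7]{FZ4} expresses each cluster variable in terms of its principal-coefficients counterpart, so the two original variables are equal as well.
\end{proof}

\begin{remark}
The maximal compatible subsets of $\Phi^\re_c$ are the sets $\dd(X)$, so they have $n$ elements.
Since compatible sets are linearly independent, they are also maximal in $\Phi_c$.
Thus $\Fan_c^\re(\Phi)$ is equally the subfan generated by the maximal compatible subsets of $\Phi_c$ that omit $\delta$, which is the other description of it given in~\cite{RS}.
\end{remark}

\end{document}
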